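\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sE}{\mathsf E}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\sg}{\mathsf g}
\newcommand{\st}{\mathsf t}
\newcommand{\sx}{\mathsf s}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\mean}{\operatorname{mean}}
\title{\bfseries Stability of Viscous Contact Waves of Arbitrary Strength under Large Three-Dimensional Perturbations}
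\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Planar viscous contact waves are shown to attract all finite-energy weak solutions of the three-dimensional Navier--Stokes--Fourier system in a periodic channel. Neither the temperature jump nor the perturbation is small, and vacuum is allowed. The gas is of Feireisl--Novotn\'y type, with a stiff pressure and weak radiation. If the wave has no net thermal expansion, the relative energy stays bounded and the solution converges to the wave in $L^4$. Otherwise the relative energy is $O(\log^2t)$, while a change of profile would cost $\sqrt t$. For the ideal gas with constant coefficients, convergence holds for every solution whose density and temperature stay between positive constants. The main step shows that heat conduction through a strong contact wave cannot sustain trapped sound.
\end{abstract}

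\section{Introduction}\label{s:intro}

Let $\Omega=\R\times\T^2$, where $\T=\R/\mathbb Z$. The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conducting gas in $\Omega$ satisfy
\begin{equation}\label{e:NSF}
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv\mathbb S,\\
\pa_tS+\dv(Su-\kappa\nabla\log\theta)=\sigma,\qquad
\sigma\ge\theta^{-1}\mathbb S:\nabla u+\kappa|\nabla\log\theta|^2 .
\end{cases}
\end{equation}
Here $S=\rho s$ is the entropy and $\mathbb S=\mu(\nabla u+\nabla u^\top-\frac23\dv u\,\mathbb I)+\lambda\dv u\,\mathbb I$. With $\gamma'=\frac\gamma{\gamma-1}$ and $Z=\rho\theta^{-1/(\gamma-1)}$, the equations of state are
\begin{equation}\label{e:eos}
\begin{gathered}
p=p^0+a\theta^\alpha,\qquad p^0=\theta^{\gamma'}P(Z),\qquad
\rho e=\frac{p^0}{\gamma-1}+(\alpha-1)a\theta^\alpha,\\
S=\rho\Upsilon(Z)+\alpha a\theta^{\alpha-1},\qquad
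\Upsilon'=-\frac{\gamma P-ZP'}{(\gamma-1)Z^2}.
\end{gathered}
\end{equation}
The functions $P(Z),\mu(\theta),\lambda(\theta),\kappa(\theta)$ are smooth on $(0,\infty)$, and
\begin{equation}\label{e:hyp}
\begin{gathered}
\gamma\ge4,\qquad\beta\ge8,\qquad1<\alpha\le4,\qquad a\ge0,\qquad P(0)=\Upsilon(\infty)=0,\\
P'\asymp1+Z^{\gamma-1},\qquad \gamma P-ZP'\asymp\frac Z{1+Z^{\gamma-1}},\\
\mu\asymp1+\theta,\qquad0\le\lambda\le C(1+\theta),\qquad\kappa\asymp1+\theta^\beta .
\end{gathered}
\end{equation}
An example is $p^0=\sqrt{(\rho\theta)^2+\rho^{2\gamma}}$. The end states of a contact discontinuity are at rest, after a Galilean change of frame. They have a common pressure $p_*>0$ and temperatures $\theta_\pm>0$. We call $p_*$, $\theta_\pm$ and all constitutive parameters except $a$ the fixed data.

In one dimension, weak viscous contact waves are stable under small perturbations \cite{HMX,HXY,HLM}. Huang and Wang \cite{HW} admitted large perturbations, with a bound on the wave strength that depends on their size; see also \cite{PSW,WZ}. Li and Liu \cite{LL1} made this bound depend only on low-order norms and found the optimal decay rate. Zheng \cite{Zh} treated large jumps for partly small data. In three dimensions, Duan, Huang, Li and Xu \cite{DHLX} proved stability in $\Omega$. Huang, Li, Wu and Xu \cite{HLWX} and Li and Liu \cite{LL2} did so in $\R^3$. These three results require a weak wave and a small three-dimensional perturbation. Both requirements are removed below.

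\subsection{Contact wave, weak solutions and mass coordinate}

Let $r(\Theta)$ solve $p(r,\Theta)=p_*$. On this isobar put
\[
V=\frac1r,\qquad\sx=s(r,\Theta),\qquad H=e(r,\Theta)+p_*V,\qquad K'=\kappa r .
\]
Then $H'=\Theta\sx'>0$. In a mass coordinate $z$, the viscous contact wave is the solution
\begin{equation}\label{e:prof}
\Theta_c(z,t)=\widehat\Theta\Bigl(\frac z{\sqrt{1+t}}\Bigr)\quad\text{of}\quad
\pa_tH(\Theta_c)=\pa_z^2K(\Theta_c),\qquad\widehat\Theta(\pm\infty)=\theta_\pm .
\end{equation}
It exists, is unique and is monotone for any $\theta_\pm$ \cite{DP}. The profile equation gives Gaussian bounds for all derivatives of $\widehat\Theta$, uniformly for small $a$. The net thermal expansion of the wave is the constant
\[
\varepsilon_*=\sqrt{1+t}\int_\R\pa_tV(\Theta_c)\,dz .
\]
If $a=0$ or $\alpha=\gamma'$, then $H=\gamma'p_*V$, and hence $\varepsilon_*=0$.

For a weight $\Theta$ with values between $\theta_-$ and $\theta_+$, define
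\[
\cE[\Theta]=\int_\Omega\eta\,dx,\qquad
\eta=\tfrac12\rho|u|^2+\rho e+p_*-\rho H(\Theta)-\Theta\bigl(S-\rho\sx(\Theta)\bigr)\ge0,
\]
and put $D=\int_\Omega(|\nabla u|^2+\kappa|\nabla\log\theta|^2)\,dx$ and $D_t=\pa_t+u\cdot\nabla$. Fix a smooth monotone $\Theta_0(x_1)$ equal to $\theta_\pm$ near $\pm\infty$. A \emph{weak solution} has $\rho\ge0$, $\theta>0$ a.e., finite initial energy $\cE[\Theta_0](0)$, and $\cE[\Theta_0]\in L^\infty_{\rm loc}$, $D\in L^1_{\rm loc}$ on $[0,\infty)$. It satisfies \eqref{e:NSF} and its initial conditions in distributions, with a Radon measure $\sigma$. Finally, for $\Theta=\Theta_0$ and a.e.\ $t$,
\begin{equation}\label{e:ball}
\cE[\Theta](t)+\int_{[0,t]\times\Omega}\Theta\,d\sigma\le\cE[\Theta](0)
+\int_0^t\!\!\int_\Omega\Bigl(\kappa\nabla\log\theta\cdot\nabla\Theta-(S-\rho\sx(\Theta))D_t\Theta\Bigr).
\end{equation}
This is the ballistic energy formulation of \cite{FN,CF}. For classical solutions \eqref{e:ball} is an equality. Testing the first and third equations of \eqref{e:NSF} extends \eqref{e:ball} to Lipschitz weights $\Theta(x_1,t)$ that tend exponentially to $\theta_\pm$.

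Fix a smooth even probability density $\varphi$ supported in $(-1,1)$, and write $\bar F(x_1)=\int_\Omega\varphi(x_1-y_1)F(y)\,dy$. The \emph{mass coordinate} of the solution is the function $z(x_1,t)$ with
\begin{equation}\label{e:z}
\begin{gathered}
\pa_1z=\bar\rho,\qquad\pa_tz=-\overline{\rho u_1},\qquad z(0,0)=0;\\
\sd:=D_tz=\int_\Omega\varphi(x_1-y_1)\rho(y)\bigl(u_1(x)-u_1(y)\bigr)\,dy .
\end{gathered}
\end{equation}
Functions of $(z,t)$, such as $\Theta_c$, are regarded as functions on $\Omega$ by composition with $z$.

\subsection{Main result}

\begin{theorem}[Global stability for arbitrary strength]\label{t:main}
Assume \eqref{e:eos} and \eqref{e:hyp}, and let $p_*,\theta_-,\theta_+>0$ be arbitrary. There is $a_0>0$, depending only on the fixed data, such that for $0\le a\le a_0$ every weak solution satisfies, for a.e.\ $t$,
\begin{equation}\label{e:main}
\cE[\Theta_c](t)+\int_0^t\!\!\int_\Omega\Bigl(|\nabla u|^2+\kappa\Bigl|\nabla\log\frac\theta{\Theta_c}\Bigr|^2\Bigr)
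\le C_b\bigl(1+\varepsilon_*^2\log^2(2+t)\bigr).
\end{equation}
The constant $C_b$ depends on the solution but not on $t$. If $\varepsilon_*=0$, in particular if $a=0$ or $\alpha=\gamma'$, then
\begin{equation}\label{e:conv}
\lim_{t\to\infty}\int_t^{t+1}\bigl\|(\rho-r(\Theta_c),\,u,\,\theta-\Theta_c)(\tau)\bigr\|_{L^4(\Omega)}^2\,d\tau=0 .
\end{equation}
\end{theorem}

\begin{theorem}[Ideal gas]\label{t:ideal}
Let $p=R\rho\theta$ and $e=R\theta/(\gamma-1)$ with $R>0$ and any $\gamma>1$. Let $\mu,\kappa>0$ and $\lambda\ge0$ be constants, and let $p_*,\theta_\pm>0$ be arbitrary. Every weak solution whose density and temperature lie between two positive constants on $\Omega\times(0,\infty)$ satisfies \eqref{e:main} with $\varepsilon_*=0$, and \eqref{e:conv}.
\end{theorem}

\begin{remark}[Meaning of the hypotheses]
The initial energy is only finite, and the only small parameter is the radiation constant, whose threshold does not depend on the data. Black-body radiation is the case $\alpha=4$. The width of the channel is immaterial, since scaling changes only the transport coefficients. A fixed change of $\widehat\Theta$ changes $\cE[\Theta_c]$ by a quantity of order $\sqrt t$. Thus \eqref{e:main} identifies the profile also when $\varepsilon_*\ne0$.
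\end{remark}

\begin{remark}[Main improvements over previous results]
In \cite{HW,PSW,WZ,LL1} the flow is one-dimensional and the wave is weak. In \cite{DHLX,HLWX,LL2} the wave is weak and the solution is smooth and close to a planar one. Theorem~\ref{t:main} has none of these restrictions and assumes no pointwise bounds. Theorem~\ref{t:ideal} concerns the gas of \cite{LL1,DHLX}. It shows that, for any strength, convergence can fail only through a loss of pointwise bounds.
\end{remark}

\begin{remark}[What is not proved]
Theorem~\ref{t:ideal} is conditional, and Theorem~\ref{t:main} does not cover $\gamma=5/3$. No pointwise decay rate is obtained. Both theorems are statements about all weak solutions, and existence is not addressed here. Weak solutions with radiation and arbitrary finite-energy data are constructed in \cite{FN,CF,JJN}, for other domains and ranges of exponents. We do not carry out the adaptation of those constructions to \eqref{e:hyp} and $\Omega$.
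\end{remark}

\subsection{Notation and proof structure}

Constants $C,c>0$ depend only on the fixed data and are uniform for small $a$. The subscript $b$ allows dependence on the solution. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $\delta F=F(x)-F(y)$ under double integrals. Let $\psi$ be a smooth even probability density that is positive on $[-2,2]$ and supported in $[-3,3]$. Put $\psi_\ell=\ell^{-1}\psi(\cdot/\ell)$ and $F_\ell(x_1)=\int_\Omega\psi_\ell(x_1-y_1)F(y)\,dy$.

\paragraph{Technical difficulties and proof strategy.}
A strong wave feeds the relative energy at the rate $C\cE/t$, with $C$ large. Part of this input is thermoacoustic: heat flowing through the wave can amplify sound. The proof has three stages.

Section~\ref{s:en} proves the scale-invariant bound $\cE\le C\sqrt t$, using a weight carried by the mass coordinate. Weights that follow the flow appear in the inviscid limits of \cite{VW,KVW}. Regularity of the density comes from the pressure multiplier of Lions \cite{Li}, symmetrized as in interaction Morawetz estimates.

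Section~\ref{s:lim} improves the bound to a small multiple of $\sqrt t$. On the diffusive scale, sound of amplitude one might be trapped near the wave. A time-averaged Bernoulli law gives a Gronwall inequality in space for its energy. This is a nonlinear form of the sideways energy method for waves in media of bounded variation \cite{BP}. The dissipation gives only an $H^1$ medium, which could trap sound as a Wigner--von Neumann potential does. Parabolic regularity shows that the variation of the medium is $o(\log R)$ on $(0,R)$, and this suffices.

Section~\ref{s:lin} gains a power of $\cE/\sqrt t$ by a Morawetz estimate for the pressure and a duality argument for the temperature. Section~\ref{s:proof} completes the proofs.

\section{Energy and interaction estimates}\label{s:en}

\subsection{Local bounds}

By \eqref{e:hyp},
\begin{equation}\label{e:th}
p^0\asymp\rho\theta+\rho^\gamma,\qquad\pa_\rho p\asymp\theta+\rho^{\gamma-1},\qquad
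0\le\pa_\theta p^0,\ \rho\Upsilon\le C\theta^{1/(\gamma-1)} .
\end{equation}
Fix a compact set $\mathcal K\subset(0,\infty)^2\times\R^3$ containing a neighborhood of all reference states $(r(\Theta),\Theta,0)$. Put
\[
\cR=\{x:(\rho,\theta,u)\notin\mathcal K\},\quad
W=(1+\rho^\gamma+\rho\theta)1_\cR,\quad
f=1+\theta^{\beta/2}+|\log\theta|+|u| .
\]
The energy is strictly convex in $(\rho,\rho u,S)$. With \eqref{e:th} this gives
\begin{equation}\label{e:coer}
\eta\asymp|\rho-r|^2+|\theta-\Theta|^2+|u|^2\ \text{ off }\cR,\qquad
\eta\asymp W+\rho|u|^2+a\theta^\alpha\ \text{ on }\cR .
\end{equation}
In particular $p+S\le C\eta$ on $\cR$. On the slab $Q=(x_1-2,x_1+2)\times\T^2$ define the following functions of $x_1$:
\[
\begin{gathered}
\varrho=\|\rho\|_{L^2(Q)},\qquad\se=\int_QW,\qquad
\sg^2=\int_Q\bigl(|\nabla u|^2+\kappa|\nabla\log\theta|^2\bigr),\\
\st=\|f\|_{L^6(Q)},\qquad\st_0=1+\|\theta^{\beta/2}\|_{L^6(Q)} .
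\end{gathered}
\]
Let $\cB=\{\se\ge c_0\}$, where $c_0$ is so small that $\bar\rho\asymp1$ off $\cB$. By \eqref{e:z} and the Sobolev--Poincar\'e inequality, the $L^6$ norm of $\sd$ on the middle half of $Q$ is at most $C\varrho\|\nabla u\|_{L^2(Q)}$.

\begin{lemma}\label{l:loc}
Suppose that $\cE[\Theta]\le E$ at some time, where $E\ge1$, and put $\cT=1+ED$. Then $\int\se\,dx_1\le CE$ and $\varrho^4\le C(1+\se)$. For every interval $J$, the set $\{x_1:z\in J\}$ has length at most $C(|J|+E)$. Moreover $\st\le C(1+\sg)$ off $\cB$, and
\begin{gather}
\st^2\le C\cT,\qquad
\int_\Omega W^{2/3}f^2+\int_\cB(1+\varrho)^4\st^2\,dx_1\le C\int_\Omega W+CE^2D,\label{e:res}\\
\varrho^2\st_0^2\le2M^2\varrho^2(1+\sg^2)+CM^{-1/\beta}(1+\se)\cT\qquad\text{for all large }M.\label{e:split}
\end{gather}
\end{lemma}
\begin{proof}
The first three assertions follow from \eqref{e:coer} and $|\cB|\le CE$. The function $f_0=(f-C)_+$ vanishes off $\cR$, and $\|\nabla f_0\|^2\le CD$. Off $\cB$, the Sobolev--Poincar\'e inequality gives $\|f_0\|_{L^6(Q)}\le C\sg$. Every slab is within distance $CE$ of such a slab, so $\|f_0\|_{L^6(Q)}^2\le CED$ everywhere. Since $\int_QW^{2/3}f_0^2\le\se^{2/3}\|f_0\|_{L^6(Q)}^2$, this proves \eqref{e:res}.

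For \eqref{e:split} we may suppose that $\st_0>M(1+\sg)$. Then $\theta^{\beta/2}\ge cM$ on $Q$ outside a set of measure $CM^{-6}$. The integral of $\rho^2$ over that set is at most $CM^{-3}(1+\se)$. Elsewhere $\rho^2\le\theta^{-2/3}(\rho\theta+\rho^4)$. Thus $\varrho^2\le CM^{-1/\beta}(1+\se)$, and $\st_0^2\le C\cT$ completes the proof.
\end{proof}

\subsection{The square-root bound}

Put $w=\log(\theta/\Theta_c)$ and $D_r=\int(|\nabla u|^2+\kappa|\nabla w|^2)\,dx$. For $\Theta=\Theta_c$, inequality \eqref{e:ball} reads
\begin{equation}\label{e:rel}
\begin{gathered}
\cE[\Theta_c](t)+\Sigma([0,t])\le\cE[\Theta_c](0)+\int_0^t\cP,\qquad
\Sigma=\Theta_c\bigl(\sigma-\kappa|\nabla\log\theta|^2+\kappa|\nabla w|^2\bigr),\\
\cP=-\int_\Omega\Bigl(\kappa\nabla w\cdot\nabla\Theta_c+(S-\rho\sx(\Theta_c))D_t\Theta_c\Bigr)dx .
\end{gathered}
\end{equation}
Here $\Sigma(I)$ means $\Sigma(I\times\Omega)$. Since $u\in H^1$ for a.e.\ $t$ by \eqref{e:res}, Korn's inequality gives $\sigma(I)\ge c\int_ID$ and $\Sigma(I)\ge c\int_ID_r$. The nondecreasing function
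\[
\sE(t)=1+\cE[\Theta_c](0)+\sup_{\tau\le t}\int_0^\tau\cP
\]
bounds the left side of \eqref{e:rel}.

\begin{lemma}\label{l:sqrt}
There is $T_b$ such that $\sE(T)+\sigma([0,T])\le C\sqrt T$ for $T\ge T_b$.
\end{lemma}
\begin{proof}
Use \eqref{e:ball} with $\Theta=\Theta_0(z/L)$. By \eqref{e:coer}, $\cE[\Theta](0)\le C_0L+C_b$. Let $\cP_L$ be the space integral on the right of \eqref{e:ball}, and put $E(t)=1+\cE[\Theta](0)+\int_0^t|\cP_L|$. As long as $E(t)\le(2C_0+2)L$, the support $I$ of $\pa_1\Theta$ has length at most $CL$. By \eqref{e:th} and \eqref{e:split},
\[
|\cP_L|\le\frac CL\int_{I+(-1,1)}(\varrho\st_0+\varrho^2)\sg\,dx_1
\le CM\sqrt{D/L}+C\bigl(ML^{-3/4}+M^{-1/(2\beta)}\bigr)D .
\]
Fix $M$ large and then take $L$ large. Since $c\int_0^tD\le E(t)$, we obtain
\[
E(t)\le C_0L+C_b+\tfrac12E(t)+Ct/L .
\]
Let $L=\Lambda\sqrt T$ with a large constant $\Lambda$. For $T\ge T_b$, continuity gives $E(t)<(2C_0+2)L$ on $[0,T]$. This bounds $\sigma([0,T])$, and it shows that $\int_0^T\cT\le CT$ with $E=C\sqrt T$. On $[T/2,T]$, Lemma~\ref{l:loc} and the Gaussian bounds give $|\cP|\le C\cT/\sqrt T$. Summing over dyadic intervals bounds $\sE(T)$.
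\end{proof}

\subsection{The interaction estimate}

Put $b=\rho^{(\gamma+1)/2}$ and
\[
\cX_\ell=\iint_{\Omega^2}\psi_\ell(x_1-y_1)|\delta b|^2,\qquad
\cY=\int_\cR(\rho^{\gamma+1}+f^2)\,dx+E^2D .
\]
By Young's inequality, $C\cY$ bounds the right side of the second estimate in \eqref{e:res}.

\begin{lemma}\label{l:int}
Let $\cE[\Theta_c]\le E$ on a time interval, and let $\ell\ge1$. There is an odd, compactly supported kernel $k\in L^{4/3}(\Omega;\R^3)$ such that $\mathcal I=\int\rho u\cdot(k*\rho)$ satisfies $|\mathcal I|\le C\ell\sqrt{E(E+\ell)}$ and
\begin{gather}
\int_\Omega(p-p_*)(\rho-\rho_\ell)\le\frac{d\mathcal I}{dt}+C\ell^2\Bigl(1+\frac E\ell\Bigr)^{1/2}\|\nabla u\|^2+C\sqrt{(E+\ell)\cT}\,\|\nabla u\|,\label{e:int}\\
\cX_\ell\le C\int_\Omega(p-p_*)(\rho-\rho_\ell)+C\ell^2D .\label{e:coX}
\end{gather}
Let $T\ge T_b$, $L=\sqrt T$, $\sE(T)\le E\le CL$ and $\omega=E/L$. Then, for $1\le\ell\le CL$,
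\begin{equation}\label{e:XY}
\int_0^T\cX_\ell\le C\ell^2\Bigl(1+\frac E\ell\Bigr)^{1/2}L+CL^{3/2}E^{1/2},\qquad
\int_0^T\cY\le CTE\omega^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
We construct $k$ with $\dv k=\delta_0-\psi_\ell(x_1)$. Cut off $x/(4\pi|x|^3)$ near the origin. Add a smooth odd field that corrects the divergence to $\delta_0-\psi(x_1)$, and then add $e_1\int_{-\infty}^{x_1}(\psi-\psi_\ell)$. This gives
\[
\|k\|_1\le C\ell,\qquad|\nabla k|\le C\ell^{-1}1_{|x_1|\le3\ell}+C|x|^{-3}1_{|x_1|\le3}.
\]
Let $\phi=k*\rho$ and $r=r(\Theta_c)$. The function $r$ is monotone in $x_1$, and $\|\rho-r\|_q^q\le CE$ for $q=2,4$. The Calder\'on--Zygmund theorem therefore gives
\[
\ell^{-1}\|\phi\|_q+\|\nabla\phi\|_q\le C(E+\ell)^{1/q}\qquad(q=2,4).
\]
The bound for $\mathcal I$ follows. Test the momentum equation with $\phi$, and use the continuity equation and the evenness of $\nabla k$:
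\[
\frac{d\mathcal I}{dt}=\int(p-p_*)(\rho-\rho_\ell)-\int\mathbb S:\nabla\phi
+\frac12\iint\rho(x)\rho(y)\,\pa_jk_i(x-y)\,\delta u_i\,\delta u_j .
\]
This is justified with $k$ mollified. Fatou's lemma, applied to $\int_\cR p\rho$, preserves the inequality we need.

The viscous term is bounded by the last term of \eqref{e:int}, because $\|\theta1_\cR\|_4^4\le CE\cT$. On a window $N\subset\Omega$ of length $O(\ell)$, with $u_N$ the mean of $u$, the H\"older and Sobolev inequalities give
\begin{equation}\label{e:win}
\int_N\rho\le C\ell\Bigl(1+\frac E\ell\Bigr)^{1/4},\qquad
\int_N\rho|u-u_N|^2\le C\ell^2\Bigl(1+\frac E\ell\Bigr)^{1/4}\int_N|\nabla u|^2 .
\end{equation}
These bound the part of the double integral with kernel $\ell^{-1}$. For the singular part, use on each slab the bounds $\|u(\cdot+v)-u\|_{L^4}^2\le C|v|^{1/2}\|\nabla u\|_{L^2}^2$ and $\|\rho\|_{L^4}^2\le CE^{1/2}$. This proves \eqref{e:int}.

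The left side of \eqref{e:int} equals $\frac12\iint\psi_\ell\,\delta p\,\delta\rho$. Vary the density at the larger of the two temperatures, and then vary the temperature. By \eqref{e:th} and Young's inequality,
\[
\delta p\,\delta\rho\ge c|\delta b|^2-C|\delta\log\theta|^2-C|\delta\theta^{\beta/2}|^2 .
\]
This gives \eqref{e:coX}. The first bound in \eqref{e:XY} follows from $\int_0^T\|\nabla u\|^2\le CE$ and Lemma~\ref{l:sqrt}.

Finally take $\ell=CE$ with $C$ large. In each window of length $\ell$, half of the points $y$ have their state in a fixed compact subset of the interior of $\mathcal K$. For such $y$ and $x\in\cR$,
\[
(\rho^{\gamma+1}+f^2)(x)\le C\bigl(|\delta b|^2+|\delta u|^2+|\delta\log\theta|^2+|\delta\theta^{\beta/2}|^2\bigr).
\]
Hence $\cY\le C(\cX_\ell+\ell^2D)$, which gives the second bound.
\end{proof}

\section{The diffusive limit}\label{s:lim}

\begin{proposition}\label{p:small}
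For every $\omega_0>0$ there is $a_0>0$, depending only on $\omega_0$ and the fixed data, such that $\limsup_{T\to\infty}\sE(T)/\sqrt T<\omega_0$ for every weak solution with $a\le a_0$.
\end{proposition}

Suppose that this fails. Then there are solutions with $a_j\to0$ and times $T_j\to\infty$ such that $\sE(T_j)\ge\frac12\omega_0\sqrt{T_j}$. We take $T_j$ so large that Lemma~\ref{l:sqrt} applies from time $T_j/j$ on. We drop the index $j$ and pass freely to subsequences. Limiting constitutive functions are those with $a=0$.

Put $L=\sqrt T$, $E=CL$, $y=x_1/L$ and $\zeta=z/L$, and measure time in units of $T$. In this section $\iint$ denotes the integral over $\Omega\times(0,1)$ with respect to $dy\,dx_2\,dx_3\,dt$. The word \emph{local} refers to the sets $\{|\zeta|\le R\}$, whose time sections have bounded length in $y$. Put $\xi=\pa_y\log\theta$ and $\xi'=\pa_yu_1$. Section~\ref{s:en} gives, for $L^{-1}\le h\le C$,
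\begin{equation}\label{e:sc}
\iint(\kappa\xi^2+\xi'^2)+\int_0^1\Bigl(\cT+\frac{\cY}L\Bigr)dt\le C,\qquad
\frac1L\int_0^1\cX_{hL}\,dt\le C(h^{3/2}+L^{-1}).
\end{equation}
From now on $\ell=\sqrt L$ and $h=\ell/L$. We record two consequences.

(A) For pairs of points at distance $O(1)$ or $O(\ell)$ in $x_1$, the increments of $\rho$, $\log\theta$ and $u$ tend to zero in measure.

(B) The functions $\rho^{\gamma+1}$, $\theta^7$, $\rho|u|^2$ and $\kappa\bar\rho^2$ are locally uniformly integrable.

Indeed, for fixed $h'$ the function $b_{h'L}$ is bounded, and $\iint|b-b_{h'L}|^2\le Ch'^{3/2}+o(1)$. This treats $\rho^{\gamma+1}$. Next, $\theta^\beta$ and $\rho|u|^3$ are locally bounded in $L^1$, because
\[
\int_Q\rho|u|^3\le\|\rho|u|^2\|_{L^1(Q)}^{1/2}\|\rho\|_{L^3(Q)}^{1/2}\st^2\le C\cT\Bigl(1+\int_Q\eta\Bigr).
\]
The last case follows from \eqref{e:split}.

\subsection{The limiting measure}

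\begin{lemma}\label{l:ym}
The image of the mass measure under $(\zeta,t,\rho,\theta,u_1,\xi,\xi')$ converges locally to $d\zeta\,dt\,\nu_{\zeta,t}$, where the $\nu_{\zeta,t}$ are probability measures on $(0,\infty)^2\times\R^3$. Write $\av F=\int F\,d\nu$. Then:
\begin{enumerate}
\item[(i)] $\av p=p_*$ and $\sup_\zeta\av{\theta^\beta+\log^2\theta}\in L^1(0,1)$.
\item[(ii)] $s=\hat s(\zeta,t)$ on the support of $\nu_{\zeta,t}$, where $\hat s=\sx(\Xi)$ and $\Xi^{\gamma'}=\av{\theta^{\gamma'}}$.
\item[(iii)] If $F$ is continuous and its values along the sequence are locally uniformly integrable, then $\iint F\phi(\zeta,t)\to\int\av{F/\rho}\phi\,d\zeta\,dt$ for every test function $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $\bar\rho\,dy$ is $d\zeta$, and $\{\rho<\varepsilon\}$ has local mass $O(\varepsilon)$. With (A) and (B) this gives the convergence.

(i) The second assertion follows from (A) and $(\theta^\beta+\log^2\theta)_\ell\le C\cT$. For the first, put $m_\ell=(\rho u_1)_\ell$ and $\tilde u=m_\ell/\rho_\ell$. Mollifying \eqref{e:NSF} gives
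\begin{equation}\label{e:moll}
L^{-1}\pa_t\rho_\ell+\pa_ym_\ell=0,\qquad
L^{-1}\pa_tm_\ell+\pa_y(m_\ell\tilde u+p_\ell+\mathsf r)=0 .
\end{equation}
Here $\mathsf r$ is the sum of the Reynolds and viscous stresses. By \eqref{e:win}, $\rho_\ell\le Ch^{-1/4}$, and locally $\iint|\mathsf r|\le Ch^{7/4}$. Define $\zeta_\ell$ like $\zeta$, with $\psi_\ell$ in place of $\varphi$, and normalize it so that $\zeta_\ell-\zeta\to0$ uniformly. Test the second equation with $\phi(\zeta_\ell,t)$. This gives $\iint p_\ell\rho_\ell\phi_\zeta\to0$, so $\pa_\zeta\av p=0$. Also $\av{p}-p_*\in L^1+L^2$ by \eqref{e:coer} and \eqref{e:sc}. Hence $\av p=p_*$.

(ii) Let $o(x_1)$ be the root mean square of $b-b_\ell(x_1)$ on the window $N(x_1)$ of half-length $3\ell$. Then
\begin{equation}\label{e:o}
\iint o^2\le Ch^{3/2},\qquad\int_0^1\sup o^2\,dt\le Ch^{1/2},\qquad
\int_0^1\|b_\ell\|_{C^{1/5}_y}^2\,dt\le C .
\end{equation}
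The last bound follows by summing over dyadic $\ell'=h'L\ge\ell$ the estimate
\[
\|b_{\ell'}-b_{2\ell'}\|_\infty^2+h'^2\|\pa_yb_{\ell'}\|_\infty^2\le C\cX_{C\ell'}/\ell',
\]
whose right side has time integral at most $Ch'^{1/2}$.

Call a time $n$-regular if $\cT$, $h^{-1/2}\sup o^2$ and $\|b_\ell\|_{C^{1/5}}$ are at most $n$. The other times have measure at most $C/n$. At $n$-regular times, $\rho_\ell$ and $\log\theta_\ell$ are bounded and, up to $o(1)$, equicontinuous in $y$. Moreover $(\rho,\theta)$ is close to $(\rho_\ell,\theta_\ell)$ in the mean on every window.

For fixed $\varepsilon>0$, the function
\[
s^\varepsilon(\zeta',t)=L^{-1}\int_\Omega\psi_\varepsilon(\zeta'-\zeta)S\,dx
\]
is locally equi-Lipschitz in $\zeta'$. By the entropy equation it has bounded variation in time. Thus it converges strongly to $\psi_\varepsilon*\av s$. At an $n$-regular time and a point where $\rho_\ell\ge1/n$, equicontinuity shows that $s^\varepsilon(\zeta,t)-s(\rho_\ell,\theta_\ell)$ is small when $\varepsilon$ is small and $j$ is large. The excluded points have local mass $O(1/n)$. Letting $j\to\infty$, $\varepsilon\to0$ and $n\to\infty$ gives $s=\av s$ on the support of $\nu$. Therefore $Z$ is constant there, and (i) gives $P(Z)\Xi^{\gamma'}=p_*$. This proves (ii).

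(iii) It suffices to show that the local measure of $\{\rho_\ell<\varepsilon\}$ is small when $\varepsilon$ is small. By (i) and (ii), $\sup_\zeta\hat s\le n'$ outside a set of times of small measure. Suppose that $\rho_\ell<\varepsilon$ somewhere in $\{|\zeta|\le R\}$ at an $n$-regular time. That set has bounded length and mass about $2R$, so $\rho_\ell$ exceeds $2\varepsilon$ elsewhere in it. By equicontinuity, $\varepsilon\le\rho_\ell\le2\varepsilon$ on an interval of mass at least $c(n,\varepsilon)$. On this interval $s(\rho_\ell,\theta_\ell)\ge\Upsilon(C_n\varepsilon)>n'+1$ if $\varepsilon$ is small. By (ii), the times at which this happens and $\sup\hat s\le n'$ have measure tending to zero.
\end{proof}

The convective flux across mass surfaces disappears in the limit. Indeed, let $F$ be $S$ or $\rho$ times a test function of $(\zeta,t)$. By \eqref{e:z},
\begin{equation}\label{e:sym}
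\int F\sd\,dx=\frac12\int_\Omega\!\int_\Omega\varphi(x_1-y_1)\bigl[F(x)\rho(y)-F(y)\rho(x)\bigr]\delta u_1\,dx\,dy .
\end{equation}
The factor $L\,\delta u_1$ is bounded in $L^2$. The bracket tends to zero in measure by (A). Its square is uniformly integrable, by (B) and the slab estimate
\[
\int_Q\int_Q\bigl(S(x)\rho(y)\bigr)^{8/3}\le C\cT(1+\se).
\]
Thus $L\iint F\sd\to0$, and the entropy equation becomes
\begin{equation}\label{e:slow}
\pa_t\hat s=\pa_\zeta J+\hat\sigma,\qquad J=\av{\kappa\xi},\qquad\hat\sigma\ge\av{\kappa\xi^2/\rho},
\end{equation}
with a finite measure $\hat\sigma$.

Put $\eta_0(\Xi|\Theta)=H(\Xi)-H(\Theta)-\Theta(\sx(\Xi)-\sx(\Theta))$, and now let $\Theta_c=\widehat\Theta(\zeta/\sqrt t)$. At fixed entropy, $e+p_*/\rho$ is smallest on the isobar. Hence Lemma~\ref{l:sqrt} gives
\begin{equation}\label{e:eta0}
c\int_\R\min\bigl(|\Xi-\Theta_c|,|\Xi-\Theta_c|^2\bigr)\,d\zeta\le\int_\R\eta_0(\Xi|\Theta_c)\,d\zeta\le C\sqrt t .
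\end{equation}
Apply Lemma~\ref{l:ym}(iii) to the $y$-derivatives of truncations of $\theta$, $u_1^2$ and $\theta^{\gamma'}$, and then remove the truncations. Since $\rho=Z\theta^{1/(\gamma-1)}$ and $Z$ is constant on the support of $\nu$, we obtain
\begin{equation}\label{e:der}
\pa_\zeta\av\theta=\av{\theta\xi/\rho},\qquad\pa_\zeta\av{u_1^2/2}=\av{u_1\xi'/\rho},\qquad
\pa_\zeta\hat s=\frac{\sx'}r(\Xi)\,\av{\theta\xi}.
\end{equation}
By \eqref{e:hyp}, $\sx'(\Xi)\asymp r(\Xi)\asymp(1+\Xi)^{-1}$ on $(0,\infty)$. So the coefficient in the last identity is bounded.

\subsection{The averaged Bernoulli law}

\begin{lemma}\label{l:bern}
The function $A=\av{u_1^2/2}+H(\Xi)(1-\av\theta/\Xi)$ is nonnegative. For a.e.\ $t$ it belongs to $L^1(\R)\cap W^{1,1}_{\rm loc}$, and $|\pa_\zeta A|\le C|\pa_\zeta\hat s|\,A$.
\end{lemma}
\begin{proof}
Let $B\in C_c^\infty(0,\infty)$ with $B(1)=1$, and put $B_1=-\rho^2B'$. Testing \eqref{e:moll} with $\phi(\zeta_\ell,t)B(\rho_\ell)$ gives
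\begin{equation}\label{e:B1}
\iint\Bigl(\phi B_1(\rho_\ell)\tilde u\,\pa_y\tilde u+(p_\ell+\mathsf r)\,\pa_y\bigl(\phi B(\rho_\ell)\bigr)\Bigr)\to0 .
\end{equation}
Constants in the next two paragraphs depend on $B$, and estimates are made where $\rho_\ell\in\operatorname{supp}B$. Let $n=|\rho-\rho_\ell(x_1)|$ on $N(x_1)$, and let $n_1$ be its mean. Since $b_\ell^{2/(\gamma+1)}\ge\rho_\ell\ge c$,
\[
\mean(n^2+n^{\gamma+1})\le Co^2,\qquad h|\pa_y\rho_\ell|\le Cn_1\le Ch^{-1/4}.
\]
Let $o_u$ and $o_\theta$ be the root mean square oscillations of $u$ and $\theta$ on $N(x_1)$. Then $\iint(o_u^2+o_\theta^2)\le Ch^2$.

The term with $\mathsf r$ is $O(h^{1/2})$. After an integration by parts, the radiation pressure contributes $O(a)$. By \eqref{e:th},
\[
|p^0_\ell-p^0(\rho_\ell,\theta_\ell)|\le C\cT^{1/8}(o_\theta+n_1)+C\mean n^\gamma .
\]
Multiply by $|\pa_y\rho_\ell|$ and apply H\"older's inequality and \eqref{e:o}. The integral is at most
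\[
Ch^{-1}\bigl(h^{25/16}+h^{21/16}+h^{3/2}\bigr)\to0 .
\]
So $p_\ell+\mathsf r$ may be replaced by $p^0(\rho_\ell,\theta_\ell)$. Next, the covariance $\mathsf c=m_\ell-\rho_\ell(u_1)_\ell$ is unchanged when constants are added to $\rho$ or $u_1$. Hence
\[
|\pa_y\tilde u-\xi'_\ell|=|\pa_y(\mathsf c/\rho_\ell)|\le Ch^{-1}o_u\,o .
\]
Also $\tilde u$ is bounded in $L^\infty_tL^2_y$. By the second bound in \eqref{e:o}, $\pa_y\tilde u$ may be replaced by $\xi'_\ell$ with an error $O(h^{1/4})$.

Let $g=e+p/\rho-\theta s$ be the Gibbs function for $a=0$. Then $B\,dp^0=dg_B+s_B\,d\theta$, where
\[
g_B=g(1,\theta)+\int_1^\rho B\,\pa_\rho p^0\,d\rho',\qquad
s_B=s(1,\theta)+\int_1^\rho B'\,\pa_\theta p^0\,d\rho' .
\]
Use this identity in \eqref{e:B1}, and move the mollifier from $\xi'$ and $\pa_y\theta$ to their coefficients. By (A), (B) and Lemma~\ref{l:ym}(iii),
\[
\av{B_1u_1\xi'/\rho}=\pa_\zeta\av{g_B}+\av{s_B\theta\xi/\rho}.
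\]
Now let $B\to1/\rho$, with $0\le B\le1/\rho$ and $|B'|\le C/\rho^2$. Then $|g_B|\le2|g(1,\theta)|+|g|$ and $|s_B|\le C(s(1,\theta)+s)$. Dominated convergence and \eqref{e:der} give
\[
\pa_\zeta\av{u_1^2/2}=\pa_\zeta\av g+\hat s\,\pa_\zeta\av\theta .
\]
Put $\varsigma=\av\theta/\Xi$, which is at most $1$ by Jensen's inequality. Since $Z$ is constant on the support of $\nu$, we have $\av g=H\varsigma-\hat s\av\theta$. Using $dH=\Xi\,d\hat s$, we find $\pa_\zeta\av{u_1^2/2}=H\pa_\zeta\varsigma$. Thus
\[
\pa_\zeta A=(1-\varsigma)\,\Xi\,\pa_\zeta\hat s .
\]
The inequality follows because $\Xi\le CH$. Finally, $p/p_*=(\theta/\Xi)^{\gamma'}$ has mean $1$. Therefore $1-\varsigma\le C\av{\min(|p-p_*|,|p-p_*|^2)}$, which is integrable. Since $H(\Xi)$ is bounded in $\zeta$ for a.e.\ $t$, it follows that $A\in L^1(\R)$.
\end{proof}

\subsection{Absence of trapped sound}

\begin{lemma}\label{l:liou}
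$A=0$. Hence $u_1=0$, $\theta=\Xi$ and $\rho=r(\Xi)$ on the support of $\nu$.
\end{lemma}
\begin{proof}
We first prove that
\begin{equation}\label{e:BV}
\int_0^1\!\!\int_0^R|\pa_\zeta\hat s|\,d\zeta\,dt=o(\log R)\qquad(R\to\infty).
\end{equation}
Let $d_+=K'(\theta_+)/H'(\theta_+)$ and $F=J-d_+\pa_\zeta\hat s$. Put $n=\min(1,|\rho-r(\theta_+)|+|\theta-\theta_+|)$. By \eqref{e:der}, $|F|\le C\av{n\kappa|\xi|}$. For $1\le q<2$, Young's inequality gives
\[
(n\kappa|\xi|)^q\le\kappa\xi^2/\rho+(n^2\kappa\rho)^{1+\varepsilon},\qquad1+\varepsilon=\frac q{2-q}.
\]
If $\beta\varepsilon\le1/6$, then $\rho(n^2\kappa\rho)^{1+\varepsilon}\le CW^{2/3}f^2$ on $\cR$. Off $\cR$ this quantity is at most $Cn^2$. By \eqref{e:coer}, \eqref{e:res} and \eqref{e:sc}, we conclude that $F\in L^1\cap L^{q_0}$ on $\{\zeta>0\}$ for some $q_0>1$.

Let $\chi$ be a smooth cutoff that vanishes for $\zeta\le1$ and equals $1$ for $\zeta\ge2$. By \eqref{e:slow} and \eqref{e:eta0}, the function $v=\chi(\hat s-\sx(\theta_+))$ belongs to $L^\infty_t(L^1+L^2)$, has zero initial value, and solves
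\[
\pa_tv-d_+\pa_\zeta^2v=\pa_\zeta F_1+\mathsf m .
\]
Here $F_1\in L^1\cap L^{q_0}$ and $\mathsf m$ is a finite measure. The contribution of $\mathsf m$ to $\pa_\zeta v$ is in $L^1$. The map $F_1\mapsto\pa_\zeta v$ is a parabolic singular integral of weak type $(1,1)$. By Marcinkiewicz interpolation, its norm on $L^q$ is at most $C/(q-1)$. The contribution of $F_11_{\zeta<R_0}$ is therefore locally in $L^{q_0}$. It has Gaussian decay, so it is in $L^1$. For the remaining part take $q=1+1/\log R$. H\"older's inequality bounds its integral over $\{|\zeta|<R\}$ by
\[
C\log R\;\|F_11_{\zeta>R_0}\|_{L^1\cap L^{q_0}} .
\]
Since $R_0$ is arbitrary, \eqref{e:BV} follows.

Hence there is a sequence $R_n\to\infty$ along which $\int_0^{R_n}|\pa_\zeta\hat s|\,d\zeta=o(\log R_n)$ for a.e.\ $t$. Lemma~\ref{l:bern} then gives $A\ge A(0,t)R_n^{-1/2}$ on $(0,R_n)$ for large $n$. As $A$ is integrable, $A(0,t)=0$. Gronwall's inequality now gives $A(\cdot,t)=0$ on $\R$.
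\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Proposition~\ref{p:small}]
By Lemma~\ref{l:liou}, \eqref{e:slow} and \eqref{e:der},
\[
J=\pa_\zeta\mathcal J(\Xi),\qquad\mathcal J'=K'/\Xi,\qquad\hat\sigma\ge G^2:=J\Xi_\zeta/\Xi .
\]
We claim that
\begin{equation}\label{e:heat}
\mathcal H:=\pa_tH(\Xi)-\pa_\zeta^2K(\Xi)\ge0 .
\end{equation}
Define $B$ by $B'(\sx(\Xi))=\min(\Xi,M)$. Let the superscript $\varepsilon$ denote convolution with $\frac1{2\varepsilon}e^{-|\zeta|/\varepsilon}$. Since $B'\ge0$,
\[
\pa_tB(\hat s^\varepsilon)\ge\pa_\zeta\bigl(B'(\hat s^\varepsilon)J^\varepsilon\bigr)-J^\varepsilon\pa_\zeta B'(\hat s^\varepsilon)+B'(\hat s^\varepsilon)(G^2)^\varepsilon .
\]
Write $J=J1_{\Xi\le n}+\pa_\zeta\mathcal J_n$, with $\mathcal J_n=(\mathcal J(\Xi)-\mathcal J(n))_+$. Both $J1_{\Xi\le n}$ and $\pa_\zeta\hat s$ are in $L^2$, so their product passes to the limit.

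The remaining product is supported where $\hat s^\varepsilon\le\sx(M)$. There $|\pa_\zeta B'(\hat s^\varepsilon)|\le C_M/\varepsilon$, because $\hat s\ge0$. For large $n$ there is also a point $\zeta_0$ within distance $\varepsilon$ at which $\Xi\le n/2$. Since $|\pa_\zeta\Xi^{(\beta-1)/2}|\le CG$ where $\Xi\ge1$,
\[
\mathcal J_n(\zeta')\le C|\zeta'-\zeta_0|\,\Bigl|\int_{\zeta_0}^{\zeta'}G^21_{\Xi>n/2}\Bigr| .
\]
Together with $|\pa_\zeta\mathcal J_n^\varepsilon|\le\mathcal J_n^\varepsilon/\varepsilon$, this bounds the integral of that product by $C_M\int G^21_{\Xi>n/2}$. Let $\varepsilon\to0$ and then $n\to\infty$. We obtain $\pa_tB(\hat s)\ge\pa_\zeta(\min(\Xi,M)J)$. Letting $M\to\infty$ proves \eqref{e:heat}.

For $\Theta=\Theta_0(\zeta)$ we have
\[
\pa_t\eta_0(\Xi|\Theta)=\mathcal H-\Theta\hat\sigma+\pa_\zeta^2K-\Theta\,\pa_\zeta^2\mathcal J .
\]
Integrate with a cutoff at distance $R$. The cutoff error is $O(1/R)$, since $\sup_\zeta(|K|+|\mathcal J|)\in L^1_t$. With \eqref{e:eta0}, for a.e.\ $t$,
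\[
\int\eta_0(\Xi|\Theta)\,d\zeta\,\Big|_0^t+\int_0^t\!\!\int\Theta\,d\hat\sigma-\int_0^t\!\!\int J\Theta_\zeta=\mathcal H((0,t)\times\R),
\]
where $\Xi(0)$ is the step with values $\theta_\pm$. The limit of \eqref{e:ball} with the same weight says that the left side is nonpositive. Hence $\mathcal H=0$.

Uniqueness follows by Oleinik's argument. Put $\Psi=\int_0^t(K(\Xi)-K(\Theta_c))$. Then
\[
\Psi_{\zeta\zeta}=H(\Xi)-H(\Theta_c)\in L^\infty_t(L^1+L^2),\qquad\Psi_t\in L^1_t(L^2\cap L^\infty).
\]
Mollification in $\zeta$ therefore justifies the identity
\[
\tfrac12\|\Psi_\zeta(t)\|_{L^2}^2+\int_0^t\!\!\int\bigl(K(\Xi)-K(\Theta_c)\bigr)\bigl(H(\Xi)-H(\Theta_c)\bigr)=0 .
\]
Thus $\Xi=\Theta_c$.

Return to the original variables. By (B), \eqref{e:sym} and Lemmas~\ref{l:ym} and~\ref{l:liou}, the quantity $L^{-1}\int_{\varepsilon T}^{tT}\cP$ converges uniformly for $t\in[\varepsilon,1]$. Its limit is the corresponding integral with $\Xi=\Theta_c$, which is zero. Lemma~\ref{l:sqrt} gives $\sE(\varepsilon T)\le C\sqrt\varepsilon L$. Hence $\sE(T)=o(L)$, a contradiction.
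\end{proof}

\section{Acoustic and thermal estimates}\label{s:lin}

We work in the original variables, on an interval $I=[T/2,T]$ with $T\ge T_b$. Put
\[
L=\sqrt T,\qquad E=\sE(T),\qquad\omega=E/L,
\]
and assume $\omega\le1$. Note that $1/L\le\omega$. We abbreviate $\Theta=\Theta_c$ and evaluate $r,V,\sx,H,K$ at $\Theta$. Put $w_e=w1_{\cR^c}$, $\pi=(p-p_*)1_{\cR^c}$ and $\Gamma=e^{-|z|/L}$.

\subsection{Linearization}

For $\Gamma'\in\{1,\Gamma\}$ let
\[
\cQ[\Gamma']=\frac1T\Bigl(\int\Gamma'(w_e^2+\pi^2)\,dx+\cY+\frac1L\Bigr).
\]
By \eqref{e:XY}, $\int_I\cQ[1]\le CE$.

\begin{lemma}\label{l:lin}
Let $F,F_1$ be functions of $(z,t)$ with $L|F|+T|F_z|+T|F_1|\le C\Gamma'$. Up to errors bounded by $C(\sqrt{D_r\cQ[\Gamma']}+\cQ[\Gamma'])$,
\begin{align*}
\int\kappa\bar\rho F\pa_1w&\simeq-\int\rho w_e(K'F)_z,\qquad\int(S-\rho\sx)F\sd\simeq0,\\
\int(S-\rho\sx)F_1&\simeq\int\rho(H'w_e-V'\pi)F_1,\\
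\int\bar\rho(\kappa\bar\rho-K')F_1&\simeq\int\rho\bigl(\Theta K''w_e+O(|\pi|)\bigr)F_1+\int K'(\bar\rho-\rho)F_1 .
\end{align*}
In particular $\cP\simeq\int\rho\pi\,\pa_tV$, with $\Gamma'=\Gamma$.
\end{lemma}
\begin{proof}
The weight $\Gamma$ varies by a bounded factor on each slab, and $\|\bar r-r\|^2\le C\|\pa_1r\|^2\le C/L$. With \eqref{e:res} this gives
\[
\int\Gamma'\Bigl(|\rho-r|^2+|\bar\rho-r|^2+w^2+\frac{(\kappa\bar\rho-K')^2}\kappa+(1+\varrho^2)|S-\rho\sx|^2\Bigr)\le CT\cQ[\Gamma'] .
\]
In the first formula, replace $\kappa\bar\rho$ by $K'$, integrate by parts, and replace $\bar\rho w$ by $\rho w_e$. The second follows from the slab bound for $\sd$. The last two are Taylor expansions off $\cR$; the third uses the Maxwell relation $\pa_ps|_\theta=-\pa_\theta(1/\rho)|_p$. The integrals over $\cR$ and $\cB$ are bounded by $C\cY/T$. In $\cP$, the coefficient of $\rho w_e$ is $\pa_z^2K-\pa_tH=0$.
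\end{proof}

\begin{lemma}\label{l:work}
For $t\in I$,
\[
\Bigl|\int_{T/2}^t\!\int\rho\pi\,\pa_tV\Bigr|\le C\Bigl(E\omega^{1/2}+|\varepsilon_*|\sqrt E+\int_I\cQ[\Gamma]\Bigr).
\]
\end{lemma}
\begin{proof}
Let $F$ be $\int_{-\infty}^z\pa_tV$, cut off smoothly between $z=T$ and $z=2T$. The momentum equation gives
\[
\int(p-p_*)\bar\rho F_z=\frac d{dt}\int\rho u_1F-\int\rho u_1(F_t+F_z\sd)+\int\mathbb S_{11}\bar\rho F_z .
\]
We have $\int\rho(F^2+T^2F_t^2)\le C(L^{-1}+\varepsilon_*^2)$. So the terms with $F$ and $F_t$ contribute at most $C(\omega^{1/2}+|\varepsilon_*|\sqrt E)$. The two remaining terms on the right are bounded by
\[
C\int\sup_Q|F_z|\,(1+\varrho)^2\st\,\|\nabla u\|_{L^2(Q)}\,dx_1,
\]
whose time integral is at most $C\omega^{1/2}$. On the left, $F_z-\pa_tV=O(|\varepsilon_*|/(LT))$ is supported in $\{T<z<2T\}$, up to an exponentially small term. It contributes at most $C|\varepsilon_*|\sqrt E$. Replacing $(p-p_*)\bar\rho$ by $\rho\pi$ in the main term costs $C\cQ[\Gamma]$.
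\end{proof}

\subsection{Escape of the pressure}

\begin{lemma}\label{l:ac}
For every interval $J$ of length $L$,
\[
\int_I\int_{\{z\in J\}}\pi^2\,dx\,dt\le CTE\,\omega^{1/28}.
\]
\end{lemma}
\begin{proof}
Put $h=\omega^{2/7}$ and $\ell=ChL$ with a large constant $C$. Then $\ell\ge E$.

\emph{Short waves.} Here $\delta$ denotes increments at distance at most $3\ell$, so $|\delta z|\le C\ell$. Expand $r(\Theta(z))$ to second order and use that $\psi$ is even. This gives
\[
|r-r_\ell|\le Ch^2\Gamma+Ch\mean_{N}|\rho-r|,
\]
where $N$ is a window of length $O(\ell)$. Hence
\[
\Bigl|\int(p-p_*)(r-r_\ell)\Bigr|\le CE(h^2\omega^{-1/2}+h).
\]
Subtract this from \eqref{e:int} and integrate over $I$:
\[
\int_I\iint\psi_\ell\,\delta p\,\delta(\rho-r)\le CTE\bigl(h^2\omega^{-1/2}+h+\omega^{1/2}\bigr)\le CTE\omega^{1/14}.
\]
Off $\cR$, the difference $\rho-r$ is a smooth function of $(\pi,w,\Theta)$. It increases in $\pi$ and vanishes at $\pi=w=0$. If both points lie off $\cR$, then
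\[
\delta p\,\delta(\rho-r)\ge c|\delta\pi|^2-C|\delta w|^2-Ch^2(\pi^2+w^2)(x).
\]
Pairs with a point in $\cR$ contribute at most $C\cY$. Since $\int_I\|\nabla w\|^2\le CE$, we obtain
\begin{equation}\label{e:hf}
\int_I\iint\psi_\ell|\delta\pi|^2\le CTE\omega^{1/14}.
\end{equation}

\emph{Long waves.} Measure time in units of $T$, and put
\[
[F](\zeta)=L^{-1}\int_\Omega\psi_h(\zeta-z/L)F\,dx .
\]
The support of this kernel has length $O(hL)$ in $x_1$. Hence $\|[F]\|_{L^2}$ is bounded both by $CL^{-1/2}\|F\|$ and by $Ch^{-1/2}L^{-1}\|F\|_1$. Let $V_s=V'/\sx'$ and $\varkappa=-\pa_p(1/\rho)|_s>0$, evaluated on the isobar. Set
\[
\mathsf u=[\rho u_1],\qquad\mathsf p=[\bar\rho\pi],\qquad\mathsf q=[V\rho-1+V_s(S-\rho\sx)] .
\]
These are $O(\omega^{1/2})$ in $L^\infty_tL^2_\zeta$; for $\mathsf u$ use $\mathsf u^2\le[\rho][\rho u_1^2]$. We claim that
\begin{equation}\label{e:acs}
\begin{gathered}
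L^{-1}\pa_t\mathsf u+\pa_\zeta\mathsf p=\mathsf f_1,\qquad L^{-1}\pa_t\mathsf q+\pa_\zeta\mathsf u=\mathsf f_2,\qquad\mathsf q=[\varkappa\bar\rho\pi]+h\mathsf f_3,\\
\|\mathsf f_i\|_{L^1_tL^2_\zeta}\le C\omega h^{-3/2}.
\end{gathered}
\end{equation}
To see this, test \eqref{e:NSF} with the kernel times the coefficients, and use $\pa_tz=\sd-u_1\bar\rho$. There are three kinds of errors.

The first kind consists of
\[
(p-p_*-\pi)\bar\rho,\qquad u_1(\bar\rho-\rho),\qquad V\rho-1+V_s(S-\rho\sx)-\varkappa\bar\rho\pi .
\]
These are quadratic, with $L^1$ norm at most $C(E+\cY)$.

The second kind consists of the fluxes $\sd$, $\rho\sd$, $\rho u_1\sd$, $S\sd$, $\bar\rho\,\mathbb S_{11}$ and $\bar\rho\kappa\pa_1\log\theta$. Their slab integrals are at most
\[
C(1+\varrho)^2\st\sg\le C\bigl(\sg+\sg^2+1_\cB(1+\varrho)^4\st^2\bigr),
\]
and $\int D\le CL$ over $I$ in the original time.

The third kind consists of $\sigma$ and the time derivatives of the coefficients. Their normalized mass is $O(1/L)$. Each error carries at most one derivative of the kernel, so \eqref{e:XY} and $1/L\le\omega$ give \eqref{e:acs}.

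The function $\mathsf p$ is an average of $\pi$ over a window of length $O(hL)$, with a weight whose mean square is bounded. So \eqref{e:hf} gives
\begin{equation}\label{e:ph}
h^2\|\pa_\zeta\mathsf p\|_{L^2L^2}^2\le C\omega^{15/14},\qquad
\frac1{LT}\int_I\int_{\{z\in J\}}\pi^2\le C\|\mathsf p\|_{L^2L^2(J^*)}^2+C\omega^{15/14},
\end{equation}
where $J^*$ is the unit neighborhood of $J/L$. Choose
\[
\mathcal A(\zeta)=\exp\Bigl\{\Lambda\int_{-\infty}^\zeta(e^{-|\zeta'|}+1_{J^*})\,d\zeta'\Bigr\},
\]
with $\Lambda$ so large that $\pa_\zeta(\mathcal A\varkappa)\ge c1_{J^*}$. We have $\|[\varkappa\bar\rho\pi]-\varkappa\mathsf p\|_{L^2}\le Ch\omega^{1/2}$. Differentiating $\int\mathcal A\,\mathsf u\mathsf q\,d\zeta$ in time and using \eqref{e:acs} gives
\[
\frac12\int\!\!\int\bigl(\mathcal A'\mathsf u^2+\pa_\zeta(\mathcal A\varkappa)\mathsf p^2\bigr)
\le C\Bigl(\frac\omega L+\omega^{3/2}h^{-3/2}+\omega^{1/2}h\|\pa_\zeta\mathsf p\|_{L^2L^2}\Bigr)\le C\omega^{29/28}.
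\]
With \eqref{e:ph} this proves the lemma.
\end{proof}

\subsection{The thermal modes}

Fix a time $t_0\ge T_b$, outside a null set, such that $\sE(t)\le\sqrt t$ for all $t\ge t_0$. Let $T=2^nt_0$ with $n\ge1$. Put
\[
\chi=\Theta(S-\rho\sx),\qquad\mathsf M(L)=\frac1L\int|\chi(t_0)|\,e^{-|z(x_1,t_0)|/L}\,dx .
\]
We have $\chi(t_0)\in L^1+L^2$ and $|z(x_1,t_0)|\ge c|x_1|-C_b$. Hardy's inequality therefore gives
\begin{equation}\label{e:hardy}
\sum_nL_n\mathsf M(L_n)^2<\infty,\qquad L_n=\sqrt{2^nt_0}.
\end{equation}

\begin{lemma}\label{l:mode}
Let $\phi_*$ be supported in $[-R,R]$, with $\|\phi_*\|_{C^3}\le1$. For a.e.\ $t_*\in I$,
\[
\Bigl|\int\chi(t_*)\phi_*(z/L)\,dx\Bigr|\le C_R\bigl(L\mathsf M(L)+\sqrt{LE}\,\omega^{1/56}\bigr).
\]
\end{lemma}
\begin{proof}
Solve $H'\phi_t+K'\phi_{zz}=0$ backward from $\phi(t_*)=\phi_*(z/L)$. Compare $\phi$ and $\phi_z$ with multiples of $e^{\pm z/L}$. This is possible because the $z$-derivative of $K'/H'$ is $O(t^{-1/2})$. Interior parabolic estimates at scale $\sqrt t$ then give
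\[
|\phi|+L|\phi_z|+L\sqrt t\,(|\phi_{zz}|+|\phi_t|)\le C_R\Gamma .
\]
The entropy and continuity equations give
\[
\begin{aligned}
\frac d{dt}\int\chi\phi={}&\int\phi\,d\Sigma+\int(S-\rho\sx)D_t(\Theta\phi)+\int\kappa\bar\rho(\phi\Theta_z-\Theta\phi_z)\pa_1w\\
&-\int\rho\phi H'(\Theta_t+\Theta_z\sd)-\int\kappa\bar\rho^2\Theta_z\phi_z .
\end{aligned}
\]
Consider a dyadic interval $I'=[T'/2,T']\subset[t_0,T]$, with its parameters $L',E',\omega'$. The first term contributes at most $CE'$ on $I'$.

For a function $F(z)$, the evenness of $\varphi$ and \eqref{e:sym} give
\[
\begin{aligned}
\Bigl|\int(\bar\rho-\rho)F\Bigr|&\le C\int\varrho^2\sup_Q|F_z|\,dx_1,\\
\Bigl|\int\rho F\sd\Bigr|&\le C\int\varrho^3\sup_Q|F_z|\,\|\nabla u\|_{L^2(Q)}\,dx_1 .
\end{aligned}
\]
So, with an error whose integral over $I'$ is $O(E')$, the fourth term equals
\[
-\int\phi\,\pa_tH\,dz=\int\bar\rho K'\Theta_z\phi_z\,dx .
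\]
Now apply Lemma~\ref{l:lin} with $\Gamma'=1$. The errors again contribute $O(E')$. The total coefficient of $\rho w_e$ is
\[
H'(\Theta\phi)_t-\bigl(K'(\phi\Theta_z-\Theta\phi_z)\bigr)_z-\Theta K''\Theta_z\phi_z=\Theta(H'\phi_t+K'\phi_{zz})=0 .
\]
The coefficient of $|\pi|$ is at most
\[
\frac{C_R}{T'}\Bigl(\frac{L'}Le^{-|z|/L}+e^{-|z|/L'}\Bigr).
\]
Sum Lemma~\ref{l:ac} over intervals of length $L'$. The terms with $\pi$ contribute at most $C_R\sqrt{L'E'}\,\omega'^{1/56}$, and this quantity also bounds $E'$. Since $E'\le E$, the sum over $I'$ is geometric. The value at $t_0$ is at most $C_RL\mathsf M(L)$.
\end{proof}

\begin{lemma}\label{l:Q}
For $0<\varepsilon<1$ and $R\ge1$,
\[
\int_I\cQ[\Gamma]\le C\bigl((\varepsilon+\omega)^2+e^{-R/2}\bigr)\int_ID_r+C_{\varepsilon,R}\bigl(E\omega^{1/28}+L\mathsf M(L)^2\bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{e:XY} and Lemma~\ref{l:ac}, only $w_e$ remains to be estimated. Cover $[-R,R]$ by consecutive intervals of length $\varepsilon$. Choose a smooth probability density $\psi^i$ in each of them, and put
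\[
w_i=L^{-1}\int\bar\rho\,w\,\psi^i(z/L)\,dx .
\]
The corresponding windows in $\Omega$ have length at most $C(\varepsilon+\omega)L$. Use Poincar\'e's inequality on these windows. For $|z|>RL$, integrate $\pa_1w$ from one of them. This gives
\[
\int\Gamma w_e^2\le C\bigl((\varepsilon+\omega)^2+e^{-R/2}\bigr)TD_r+CL\sum_iw_i^2 .
\]
The Taylor expansion in Lemma~\ref{l:lin} and $\int_\cR\bar\rho|w|\le C\sqrt{E\cY}$ give
\[
\Bigl|Lw_i-\int\frac{\chi\psi^i}{\Theta H'}\Bigr|\le C_{\varepsilon,R}\Bigl(\int\Gamma|\pi|+\sqrt{E(E+\cY)}\Bigr).
\]
Square this inequality and apply Lemmas~\ref{l:ac} and~\ref{l:mode} and \eqref{e:XY}.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We choose $\varepsilon$ and $R$ first, then $\omega_0$, then $a_0$ by Proposition~\ref{p:small}, and finally $t_0$ so that $\sE(t)\le\omega_0\sqrt t$ for $t\ge t_0$. Only $t_0$ depends on the solution.

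If $\varepsilon$, $1/R$ and $\omega_0$ are small, Lemmas~\ref{l:lin}, \ref{l:work} and~\ref{l:Q} give, for $t\in I$,
\[
\int_{T/2}^t\cP\le\tfrac14\Sigma\bigl((T/2,T)\bigr)+C\bigl(E\omega^{1/28}+|\varepsilon_*|\sqrt E+L\mathsf M(L)^2\bigr).
\]
Put $E_n=\sE(2^nt_0)$ and $\omega_n=E_n/L_n$. Sum over the dyadic intervals, and use \eqref{e:hardy} and $\Sigma([0,2^nt_0))\le E_n$. We obtain
\[
E_n\le C_b+C\sum_{k=1}^n\bigl(E_k\omega_k^{1/28}+|\varepsilon_*|\sqrt{E_k}\bigr).
\]
If $\omega_0$ is small, the discrete Gronwall inequality first gives $E_n\le C_b2^{n/4}$. Hence $\sum_k\omega_k^{1/28}<\infty$. A second application gives $E_n\le C_b(1+|\varepsilon_*|n\sqrt{E_n})$. This proves \eqref{e:main}.

Now let $\varepsilon_*=0$. Then $\sE$ is bounded by a constant $E$, and $D_r\in L^1(0,\infty)$. All limits below are taken as $t\to\infty$, in $L^2(t,t+1)$. By Lemma~\ref{l:loc},
\[
D\le CD_r+C_bt^{-1/2}\cT,\qquad\|u\|^2+\|\theta-\Theta_c\|^2\le C_b\cT .
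\]
Thus $D^{1/2}\to0$. The Gagliardo--Nirenberg inequality on $\Omega$ gives $\|u\|_4+\|\theta-\Theta_c\|_4\to0$.

For the density fix $\ell$. Since $k$ is odd,
\[
\mathcal I=\int(\rho-r)u\cdot(k*\rho)+\int ru\cdot(k*r)-\int(\rho-r)\,k*(ru).
\]
We have $\|k*v\|\le C_\ell\|\nabla v\|$ and $\|\pa_1r\|+\|\pa_1r\|_\infty\to0$. Hence $\mathcal I\to0$. Test \eqref{e:int} with a cutoff in time and use \eqref{e:coX}. This gives $\cX_\ell^{1/2}\to0$.

Now $\|\rho-\rho_\ell\|_{\gamma+1}^{\gamma+1}\le C\cX_\ell$, and $\rho-\rho_\ell$ is bounded in $L^2(\Omega)$. By interpolation, $\|\rho-\rho_\ell\|_4\to0$. Finally $\|r-r_\ell\|_4\to0$ and $\|(\rho-r)_\ell\|_4\le C_b\ell^{-1/4}$. Letting $\ell\to\infty$ proves \eqref{e:conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ideal}]
The ideal gas has the form \eqref{e:eos} with $P=RZ$, $\Upsilon=-R\log Z$ and $a=0$. Thus $\varepsilon_*=0$, and all the identities used above hold.

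The growth conditions \eqref{e:hyp} entered only through upper and lower bounds for constitutive functions and through the integrability of powers of $\rho$ and $\theta$. Choose $\mathcal K$ so that $\cR=\{|u|>1\}$. Then $\rho$, $\theta$ and $\Xi$ range in compact subsets of $(0,\infty)$. On these sets $\pa_\rho p$, $\sx'$, $\mu$ and $\kappa$ are bounded above and below. After adding a constant to $\Upsilon$, the entropy is positive there. Every estimate therefore holds with $\beta=8$ and with $4$ in place of $\gamma$ in the exponents of $W$, $b$ and $\cY$. The constants now depend on the pointwise bounds, and Lemma~\ref{l:ym}(iii) is immediate.

Apply Section~\ref{s:lim} to the given solution along any sequence $T_j\to\infty$. It gives $\sE(T)=o(\sqrt T)$. The preceding proof then applies without change.
\end{proof}

\end{document}
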